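\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\zero}{\mathtt 0}
\newcommand{\one}{\mathtt 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\emp}{emp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\defi}[1]{\medskip\noindent{\sc #1:}}

\title[Reeb flows below H\"older regularity]{Equilibrium measures of three dimensional Reeb flows below H\"older regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

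\begin{abstract}
Ledrappier, Lima and Sarig proved that if a nonsingular vector field on a closed three dimensional manifold has a H\"older continuous derivative, then its ergodic equilibrium measures with positive entropy are Bernoulli up to a period and at most countable in number. We settle the case of every other modulus of continuity $\omega$, already within the class of Reeb flows. If $\omega$ is not H\"older, then every ergodic flow with finite positive entropy is isomorphic to the unique measure of maximal entropy of a $C^{1,\omega}$ Reeb flow, on any closed orientable three dimensional manifold. The same measure is the unique equilibrium measure of all small H\"older potentials. There can also be a continuum of non-isomorphic ergodic measures of maximal entropy.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection*{Introduction}
The Bernoulli property of hyperbolic flows goes back to Ornstein and Weiss \cite{OW} for geodesic flows, and to Ratner \cite{Rat} for Gibbs measures of Anosov flows. Sarig found that for $C^{1+\eps}$ surface diffeomorphisms positive entropy can replace hyperbolicity \cite{Sar11,Sar13}. Ledrappier, Lima and Sarig \cite[Theorem 1.1]{LLS} proved the analogue for flows, using the coding of \cite{LS}. For a nonsingular $C^{1+\eps}$ vector field on a closed three dimensional manifold and a H\"older potential, they showed that an equilibrium measure has only countably many ergodic components of positive entropy, and that these are Bernoulli up to a period. For smooth Reeb flows they also ruled out the period \cite[Theorem 1.2]{LLS}.

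Later work extended the theorem to hyperbolic measures in any dimension \cite{ALP,LMN}, and to vector fields with zeros \cite{LL,BCLLY}. For $C^\infty$ three dimensional flows with positive entropy, the ergodic measures of maximal entropy are now known to be finite in number \cite{Zang,BLY,LL,BCLLY}.

All these results assume that the derivative is H\"older continuous. Nothing similar holds for systems that are merely continuous, as shown by surface homeomorphisms \cite{BCLR} and by suspension flows with continuous roof \cite{KT}. In class $C^1$, Pesin's stable manifold theorem fails \cite{Pugh,BCS}. However, the surface example in \cite{BCS} is an adding machine and has zero entropy. These examples do not decide whether the theorem of \cite{LLS} holds for $C^1$ vector fields, or under an intermediate hypothesis such as Dini's condition, or with the help of an invariant contact form.

We answer these questions by finding all measurable flows that can occur. Below H\"older regularity, the only restriction on an ergodic measure of maximal entropy with positive entropy is that its entropy be finite.

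\subsection*{Basic definitions}
Throughout, $M$ is a closed connected smooth three dimensional Riemannian manifold, and invariant measures are probability measures.

\defi{Modulus of continuity} A continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. It is \emph{H\"older} if $\omega(r)=O(r^\eps)$ as $r\to0$, for some $\eps>0$. An object is $C^{j,\omega}$ if it is $C^j$ and, in charts, its derivatives of order $j$ have modulus of continuity $O(\omega)$.

\defi{Reeb flow} A $1$-form $\alpha$ is a \emph{contact form} if $\alpha\wedge d\alpha$ has no zeros. Its Reeb flow $\mathsf T=\{T^t\}$ is generated by the vector field $X$ with $\alpha(X)=1$ and $i_Xd\alpha=0$. If $\alpha$ is $C^{2,\omega}$, then $X$ is $C^{1,\omega}$.

\defi{Equilibrium measure} An invariant measure that maximizes $h_\mu(T^1)+\int F\,d\mu$, for a given potential $F:M\to\R$. For $F=0$ it is a \emph{measure of maximal entropy}. We write $\|F\|_\beta$ for the norm of $C^\beta(M)$, $0<\beta\le1$.

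\defi{Bernoulli up to a period} Isomorphic either to a Bernoulli flow, or to the product of a Bernoulli flow and a periodic flow on a circle.

\subsection*{Main results}

\begin{thm}\label{t:main}
Suppose that $M$ is orientable and that $\omega$ is not H\"older. Let $\mathsf S$ be any ergodic measurable flow on a Lebesgue probability space, with finite positive entropy. There is a $C^{2,\omega}$ contact form on $M$ whose Reeb flow $\mathsf T$ has these properties.
\begin{enumerate}[$(1)$]
\item $\mathsf T$ has a unique measure of maximal entropy $\mu$, and $(\mathsf T,\mu)$ is isomorphic to $\mathsf S$.
\item For each $0<\beta\le1$, $\mu$ is the unique equilibrium measure of every potential in a neighborhood of zero in $C^\beta(M)$.
\end{enumerate}
\end{thm}

For example, $\mu$ can have a period, which is impossible for smooth Reeb flows. It can also be mixing without the K property: take for $\mathsf S$ the product of a Bernoulli flow and a horocycle flow. By part (2), no version of the Bernoulli property for generic potentials survives either.

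\begin{thm}\label{t:many}
Under the same assumptions on $M$ and $\omega$, there is a $C^{2,\omega}$ contact form whose Reeb flow has positive topological entropy and a continuum of pairwise non-isomorphic ergodic measures of maximal entropy. None of its ergodic measures of maximal entropy is Bernoulli up to a period.
\end{thm}

In both theorems the form can be taken homotopic, through contact forms, to any given smooth contact form. If $M$ is not orientable it has no contact forms, and the theorems hold with nonsingular $C^{1,\omega}$ vector fields instead. This turns the main theorem of \cite{LLS} into an equivalence.

\begin{cor}\label{c:sharp}
For every $M$ and every modulus $\omega$, the following are equivalent.
\begin{enumerate}[$(1)$]
\item $\omega$ is H\"older.
\item For all nonsingular $C^{1,\omega}$ vector fields and H\"older potentials, no equilibrium measure has uncountably many ergodic components of positive entropy.
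\item For all nonsingular $C^{1,\omega}$ vector fields and H\"older potentials, the ergodic equilibrium measures of positive entropy are Bernoulli up to a period.
\end{enumerate}
If $M$ is orientable, this remains true when $(2)$ and $(3)$ are restricted to the zero potential and to Reeb flows of $C^{2,\omega}$ contact forms.
\end{cor}

\begin{proof}
That (1) implies (2) and (3) is \cite[Theorem 1.1]{LLS}. If (1) fails, the flow of Theorem \ref{t:many} violates (3). A non-atomic average of its ergodic measures of maximal entropy violates (2).
\end{proof}

Our flows are not constructed as geodesic flows, and we make no claim about Riemannian metrics of class $C^2$.

\subsection*{Methodology}
We change a smooth Reeb flow inside one solid torus by suspending a Hamiltonian map of a disc, as in \cite{ABHS}. This map has a thin affine horseshoe and a chain of homoclinic tangencies. Near such a chain, small perturbations rescale to large shears, a mechanism due to Gonchenko, Shilnikov and Turaev \cite{Tur,GTS}. We use it to split prescribed long words of the horseshoe into many branches. Gaining entropy in this way is in the spirit of Newhouse's snakes \cite{New,DN}.

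The words are nested. A word of level $n$ has length of order $2^nk_n$, and its own trip through the tangencies takes time of order $k_n$. The corresponding perturbation has $C^1$ size $e^{-ck_n}$ and lives at scales above $e^{-C2^nk_n}$. When $\omega$ is not H\"older, $k_n$ can be chosen so that this is small in $C^{1,\omega}$.

The orbits that pass through words of arbitrarily high level form a copy of $\mathsf S$. We match the times by successive corrections, as in Rudolph's coding of flows \cite{Rud}. Each word lasts slightly longer than the piece of $\mathsf S$ that it records, so all other orbits lose entropy. A similar balance is behind Hofbauer's phase transitions \cite{Hof}. Those other orbits cannot be trapped, since a Reeb flow preserves volume. We bound their entropy by a degree count that goes back to Gromov \cite{Gro}, and for this reason our return maps are piecewise polynomial.

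Part 1 builds the flow from a combinatorial input. Part 2 chooses the input and finds the equilibrium measures.

\vspace{.5cm}
\noindent{\bf\large Part 1. Reeb Flows with Prescribed Branches}

\section{Shears}

Let $I=[-1,1]$, $Q=I^2$ and $J(x,y)=(-y,x)$. The Hamiltonian vector field of a function $K$ on $\R^2$ is $(-K_y,K_x)$.

\defi{Complexity} A map of $\R^2$ has \emph{complexity} $(s,d)$ if there is a partition of $\R^2$ into at most $s$ Borel sets, on each of which it agrees with a polynomial map of degree at most $d$. Both numbers multiply under composition.

\defi{Profile} A compactly supported $C^2$ function on $\R$ with zero integral, which is piecewise polynomial of degree at most five, with finitely many pieces. It has \emph{radius} $r$ if it is supported in $[-r,r]$ and bounded by $r$.

\defi{Shears and commutators} For profiles $\phi,\psi$, the vertical and horizontal \emph{shears} are $V_\psi(x,y)=(x,y+\psi(x))$ and $H_\phi(x,y)=(x+\phi(y),y)$. A \emph{commutator} is a map $H_\phi V_\psi H_\phi^{-1}V_\psi^{-1}$, or its inverse.

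\defi{Truncation} Fix a smooth even $\chi:\R\to[0,1]$, supported in $(-1,1)$ and equal to one on $[-\frac12,\frac12]$. The \emph{truncation of $V_\psi$ at $L$} is the time one map of the Hamiltonian $\chi(y/L)\Psi(x)$, where $\Psi$ is the compactly supported primitive of $\psi$. Horizontal shears are truncated in the same way, after conjugation by $J$.

\begin{lem}\label{l:comm}
A commutator whose profiles have radius $r$ is the identity outside $[-2r,2r]^2$. It does not change when its four shears are truncated at $L\ge10r$.
\end{lem}

\begin{proof}
Truncated or not, $V_\psi^{\pm1}$ fixes the points with $|x|\ge r$ and changes $y$ by at most $r$. The same holds for $H_\phi^{\pm1}$ with $x$ and $y$ exchanged. So on a point with $|y|>2r$ the horizontal shears act trivially and the vertical ones cancel. On a point with $|x|>2r$ the roles are reversed. All other points stay in $[-4r,4r]^2$, where the cutoffs equal one.
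\end{proof}

\begin{lem}\label{l:ext}
Let $P_1,\dots,P_q$ be compact rectangles with disjoint projections to the $x$-axis. Let $A_i$ be affine maps of determinant one such that the sets $A_iP_i$ have disjoint projections to the $y$-axis. Then some product of eight commutators equals $A_i$ on $P_i$ for all $i$, and has complexity bounded in terms of $q$ alone.
\end{lem}

\begin{proof}
A function that is affine on each of $q$ disjoint compact intervals extends to a profile with $O(q)$ pieces: interpolate by quintics, and add a distant bump to make the integral zero.

Let $D$ be very large. A vertical shear followed by a horizontal one translates each $P_i$ by $(iD,iD)$. Every affine map of determinant one is a product of four alternating horizontal and vertical affine shears. The translated rectangles are so far apart that four shears can act on them independently, applying $A_i$ in coordinates centered at $(iD,iD)$. A vertical shear followed by a horizontal one now translates $A_iP_i+(iD,iD)$ to $A_iP_i$. This uses eight shears.

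Finally, any shear agrees with a commutator on a given compact set. Indeed, if $r$ is large and $\psi=3r$ on $[-r,r]$, then $H_\phi V_\psi H_\phi^{-1}V_\psi^{-1}=H_\phi$ on $[-r,r]^2$. Vertical shears are treated symmetrically.
\end{proof}

The next map carries $N$ squares along the $x$-axis to $N$ squares along the $y$-axis, by translations. It will be important that its number of pieces is linear in $N$. Put $m=128$.

\begin{lem}\label{l:gamma}
There are constants $C>0$ and $0<\eta\le\frac1{10}$, and for each $N\ge1$ a map $\gamma_N=S_{m-1}\cdots S_1S_0$, such that:
\begin{enumerate}[$(1)$]
\item $S_i$ is a shear, vertical for even $i$ and horizontal for odd $i$. Its profile has radius $CN$, and first and second derivatives bounded by $C$.
\item $\gamma_N$ has complexity $(CN,C)$, and does not change when all $S_i$ are truncated at $L\ge10CN$.
\item $\gamma_N(j+u,s)=(u,j+s)$ for $j=1,\dots,N$ and $|u|,|s|\le\eta$.
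\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{l:ext} and a rescaling, there is a product $\Theta$ of eight commutators, with profiles of radius $\frac1{10}$, that equals $J$ on some square $[-\eta,\eta]^2$. Let $\Theta_1(\zeta)=r\Theta(\zeta/r)$ with $r=2N/\eta$. It equals $J$ on $[-2N,2N]^2$.

In each commutator of $\Theta^{-1}$, replace the horizontal profile $\phi$ by $\sum_{j=1}^N\phi(\cdot-j)$, and call the resulting product $\Theta_2$. A commutator moves $y$ by at most $\frac15$ along the way, so a point meets at most one term of the sum. Hence $\Theta_2$ acts on the band $|y-j|\le\frac12$ as the copy of $\Theta^{-1}$ centered at $(0,j)$, and is the identity off these $N$ bands. It has complexity $(O(N),O(1))$.

Let $\gamma_N=\Theta_2\Theta_1$. It sends $(j+u,s)$ first to $(-s,j+u)$ and then to $(u,j+s)$. It is a product of sixteen commutators, so Lemma \ref{l:comm} gives the statement on truncation. Pair each of its $64$ shears with a trivial shear to make the directions alternate.
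\end{proof}

\section{The flow and its return map}\label{s:flow}

The construction has two parameters $p,\Lambda\ge10$, which will be fixed in \S\ref{s:coding}.

\subsection*{The unperturbed map}
We use four \emph{letters} $\zero,\one,\langle,\rangle$. Put $\xi_\zero=0$, and fix distinct numbers $\xi_\one,\xi_\langle,\xi_\rangle,\xi_*,a_0,\dots,a_{m+1}$ in $(\frac12,1)$. Take $\Lambda$ so large that the closed intervals of radius $1/\Lambda$ around these numbers are disjoint and contained in $(\frac12,1)$. Define $f$ on $m+6$ rectangles by
\begin{align*}
f(\xi+u/\Lambda,\,s)&=(u,\,\xi'+s/\Lambda), && (u,s)\in Q,\\
f(a_i+x,\,y)&=(y,\,a_{i+2}-x), && |x|,|y|\le1/\Lambda,\quad 0\le i<m.
\end{align*}
In the first line $(\xi,\xi')$ is $(\xi_*,a_1)$, or $(a_m,\xi_*)$, or $(\xi_l,\xi_l)$ for a letter $l$. In the last case we call the domain the \emph{rectangle of $l$}.

Extend $f$ to the plane by Lemma \ref{l:ext}. There is an absolute constant $C_0$, \emph{independent of $\Lambda$}, such that $f$ has complexity $(C_0,C_0)$ and $\gamma_N$ has complexity $(C_0N,C_0)$. By Lemma \ref{l:comm}, $f$ is a composition of the time one maps of compactly supported $C^3$ Hamiltonians $K_1,\dots,K_{32}$, applied in this order.

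For $k\ge1$, $0\le i\le m$ and $(u,s)\in Q$, write $(u_i,s_i)=J^{-i}(u,s)$ and put
\begin{gather*}
\Pi_i^k(u,s)=\big(a_i+u_i/\Lambda,\ \Lambda^{-k}(a_{i+1}+s_i/\Lambda)\big),\\
x_*(u)=\xi_*+\Lambda^{-k-1}(a_0+u/\Lambda),\qquad y_*(s)=\xi_*+\Lambda^{-k-1}(a_{m+1}+s/\Lambda).
\end{gather*}
On the rectangle of $\zero$ we have $f=\diag(\Lambda,\Lambda^{-1})$. Since $J^m$ is the identity,
\begin{equation}\label{e:star}
f^{k+1}(x_*(u),s)=\Pi_0^k(u,s),\qquad f^{k+1}\Pi_i^k=\Pi_{i+1}^k,\qquad f\,\Pi_m^k(u,s)=(u,y_*(s)),
\end{equation}
where $0\le i<m$. We call this trip of $(m+1)(k+1)+1$ steps the \emph{star} of length $k$. The \emph{boxes} $\Pi_i^k(Q)$, for $0\le i<m$ and $k\ge1$, are pairwise disjoint and miss the first six rectangles. Between consecutive boxes the orbit is in the rectangle of $\zero$.

\subsection*{The Reeb flow}
Let $\alpha_0$ be a smooth contact form on $M$. By the neighborhood theorem for transverse knots \cite[\S2.5]{Gei}, after multiplying $\alpha_0$ by a positive function we have $\alpha_0=dt+x\,dy$ on an embedded product of $\R/\Z$ and a disc. Given $0<\delta<1$, a linear change of coordinates gives $p\alpha_0=dt+\delta x\,dy$ on a solid torus $\R/p\Z\times\mathbb D$. The radius of the disc $\mathbb D$ tends to infinity as $\delta\to0$.

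Let $G$ be a $C^2$ function that vanishes outside the boxes, with $\|G\|_{C^1}\le1$, and let $g$ be its time one map. Take smooth bumps $\vartheta_0,\dots,\vartheta_{32}$ of integral one, with successive disjoint supports in $(0,p)$. Put
$$
\cH=\vartheta_0(t)G+\sum_{j=1}^{32}\vartheta_j(t)K_j,\qquad \alpha=dt+\delta(x\,dy-\cH\,dt),
$$
and let $\alpha=p\alpha_0$ outside the solid torus. Fix $\delta$, independently of $G$, so small that the supports lie in $\mathbb D$ and $\delta|x\cH_x-\cH|\le1/p$.

The field $Y=\partial_t-\cH_y\partial_x+\cH_x\partial_y$ spans the kernel of $d\alpha$, and $\alpha(Y)=1+\delta(x\cH_x-\cH)>0$. So $\alpha$ is a contact form, homotopic to $\alpha_0$ through contact forms, and its Reeb field is $Y/\alpha(Y)$. The form is $C^{2,\omega}$ if $G$ is. The solid torus is invariant. The return map to $\{0\}\times\mathbb D$ is
$$R=f\circ g,$$
and the return times lie in $[p-1,p+1]$. Since the flow preserves $\alpha$, the time $\tau_n$ needed for $n$ returns satisfies
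\begin{equation}\label{e:action}
d\tau_n=\delta\big[(R^n)^*(x\,dy)-x\,dy\big].
\end{equation}

\subsection*{Branches}\mbox{}

\defi{Branch} A \emph{branch} $w$ consists of an integer $|w|$ and affine maps $x_w,y_w:I\to I$ with a common slope $\Lambda^{-e(w)}$, $1\le e(w)\le|w|$, such that
$$R^{|w|}(x_w(u),s)=(u,y_w(s))\qquad\text{for all }(u,s)\in Q.$$
We say that this orbit segment \emph{spells $w$ with parameters $(u,s)$}.

\medskip
Each letter $l$ is a branch, with $x_l(u)=y_l(u)=\xi_l+u/\Lambda$. Branches can be concatenated, with $x_{ww'}=x_wx_{w'}$ and $y_{ww'}=y_{w'}y_w$. In the parameters of $w$, the right side of \eqref{e:action} is $-\delta x_w(0)\,ds$. So a segment that spells $w$ lasts
\begin{equation}\label{e:time}
\tau(w)-\delta x_w(0)s,\qquad\text{where}\qquad \tau(ww')=\tau(w)+\tau(w')-\delta x_{w'}(0)y_w(0).
\end{equation}
The constants $\tau(l)$ of the letters do not depend on $G$. The interaction term in \eqref{e:time} lets us schedule branches at almost any times we like.

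\begin{lem}\label{l:fill}
For each $0<\eps<1$ there is $B(\eps)\ge1$, independent of $G$, with the following property. Let $w_1,\dots,w_q$ be branches, $q\ge0$, and suppose that $t_1\ge B(\eps)$ and $t_{i+1}\ge t_i+\tau(w_i)+B(\eps)$. There are words $d_i$ in $\zero,\one$, each with at most $B(\eps)$ ones, such that $w=d_0w_1d_1\cdots w_qd_q$ satisfies:
\begin{enumerate}[$(1)$]
\item $|x_w|,|y_w|\le\eps$ on $I$.
\item Every segment that spells $w$ begins $w_i$ at time $t_i$ and ends at time $t_{q+1}$, with errors at most $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eps'=\eps/10$, and choose $j$ with $\Lambda^{-j}<\eps'$. Call a word in $\zero,\one$ \emph{padded} if it begins and ends with $\zero^j$.

\medskip\noindent{\sc Claim.} \emph{There is $B'$ such that every $t\ge B'$ is within $\eps'$ of $\tau(d)$, for a padded word $d$ with at most $B'$ ones.}

\medskip
By \eqref{e:time}, $\tau(d)$ is the sum of $\tau(l)$ over the letters of $d$, minus a term $\delta\xi_\one^2\Lambda^{-r}$ for each pair of ones with $r$ letters between them. Choose $r$ with $\kappa:=\delta\xi_\one^2\Lambda^{-r}<\eps'/2$, and an integer $P>\tau(\zero)/\kappa$. For $0\le i\le P$, take a padded word with $2P$ ones in which $i$ disjoint pairs of consecutive ones are separated by $r$ zeros, and all other gaps are very long. Modulo $\tau(\zero)$, its value of $\tau$ is within $\eps'/2$ of $2P\tau(\one)-i\kappa$. These finitely many values are $\eps'$-dense modulo $\tau(\zero)$. Appending a zero adds exactly $\tau(\zero)$, and the claim follows.

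Put $B(\eps)=B'+1$. Choose padded words $d_i$ one after another, so that $\tau(d_0w_1\cdots w_i)+\tau(d_i)$ is within $\eps'$ of $t_{i+1}$. Each choice uses the exact value of $\tau$ on the preceding part, so errors do not accumulate. By the padding, each interaction term in \eqref{e:time} is smaller than $\eps'$, and so is the dependence on $s$. This gives (2), and shows that the next required duration is at least $B'$. The padding also gives (1).
\end{proof}

\section{Blocks}\label{s:blocks}

We now build $G=\sum_{n\ge1}G_n$, together with finitely many branches for each $n$, the \emph{blocks of level $n$}. There are no blocks of level zero. Fix a sequence of positive numbers $A_n$.

\defi{Core} A \emph{core of level $n$} is a pair $c=(c^-,c^+)$ with $c^-=\langle\,w^-$ and $c^+=w^+\rangle$, where $w^\pm$ are concatenations of letters $\zero,\one$ and blocks of level $n-1$. These blocks are the \emph{children} of $c$. Put
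$$\Xi_c(u,s)=(x_{c^+}(u),y_{c^-}(s)),\qquad Q_c=\Xi_c(Q).$$

The input at level $n$ is a large integer $k=k_n>k_{n-1}$, a finite set $\cC_n$ of cores, and integers $N(c)$, such that for all $c\in\cC_n$
\begin{equation}\label{e:input}
\begin{gathered}
1\le N(c)\le\Lambda^k,\qquad Q_c\subset[-2^{-n},2^{-n}]^2,\\
|e(c^-)-e(c^+)|\le k/4,\qquad e(c^\pm)\le A_nk.
\end{gathered}
\end{equation}
We also require
\begin{equation}\label{e:modulus}
\omega(r_n)\ge2^{n+1}\Lambda^{-k/2},\qquad\text{where } r_n=\Lambda^{-(2A_n+12)k}.
\end{equation}
If \eqref{e:modulus} failed for all large $k$, monotonicity would make $\omega$ H\"older. So \emph{for a non-H\"older modulus it holds for infinitely many $k$}. This is our only use of that hypothesis. All other conditions on $k_n$ will be lower bounds, depending only on $n$ and on the lower levels.

\subsection*{The perturbation}
Let $\lambda=\Lambda^{-3k}/\eta$. For $c\in\cC_n$ and $0\le i<m$, truncate the shear $S_i$ of $\gamma_{N(c)}$ at $L=\Lambda^{2k}$. Push its Hamiltonian vector field forward by the affine map
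\begin{equation}\label{e:chart}
\zeta\mapsto\Pi_i^k\,\Xi_c(\lambda\zeta).
\end{equation}
The result has a compactly supported Hamiltonian, with support in the interior of $\Pi_i^k(Q_c)$ because $\lambda L<1$. Let $G_n$ be the sum of these Hamiltonians.

We show in Lemma \ref{l:disj} that the rectangles $Q_c$, $c\in\cC_n$, are disjoint. Then $g$ preserves each $\Pi_i^k(Q_c)$. By \eqref{e:star} and Lemma \ref{l:gamma}(2), an orbit that crosses these $m$ sets undergoes the map $\gamma^c(\zeta)=\lambda\gamma_{N(c)}(\zeta/\lambda)$, in the coordinates $\Xi_c$.

\defi{Passage} Put $x_c=x_{c^-}x_*x_{c^+}$ and $y_c=y_{c^+}y_*y_{c^-}$. For $(u,s)\in Q$, the orbit of $(x_c(u),s)$ spells $c^-$, crosses the star of length $k$, spells $c^+$, and arrives at
\begin{equation}\label{e:passage}
(u',y_c(s')),\qquad (u',s')=\gamma^c(u,s).
\end{equation}
This segment is a \emph{passage} of $c$. Since $R$ is injective, every visit to a set $\Pi_i^k(Q_c)$ belongs to the star of a passage of $c$.

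\defi{Block} For $1\le j\le N(c)$, the \emph{block} $b=(c,j)$ is the branch with
$$
x_b(u)=\Lambda^{-3k}x_c(\lambda j+\Lambda^{-3k}u),\qquad y_b(s)=\Lambda^{-3k}y_c(\lambda j+\Lambda^{-3k}s).
$$
It consists of $\zero^{3k}$, a passage of $c$, and $\zero^{3k}$ again. It is a branch because, by Lemma \ref{l:gamma}(3), $\gamma^c$ sends $(\lambda j+\Lambda^{-3k}u,\Lambda^{-3k}s)$ to $(\Lambda^{-3k}u,\lambda j+\Lambda^{-3k}s)$.

\medskip
Blocks and passages of level $n$ visit only boxes $\Pi_i^{k_j}(Q)$ with $j\le n$. So neither they nor their durations are affected by the later terms of $G$.

The \emph{height} of an orbit segment is its number of visits to the rectangle of $\langle$ minus its number of visits to the rectangle of $\rangle$. By induction, a passage has height zero, and its nonempty proper initial parts have positive height.

\begin{lem}\label{l:disj}
The rectangles $Q_c$, $c\in\cC_n$, are pairwise disjoint.
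\end{lem}

\begin{proof}
Assume that the lower levels have been built, and that $Q_c$ meets $Q_{\tilde c}$. Then the forward orbit of one point spells both $c^+$ and $\tilde c^+$. Both end at the first moment when the height is $-1$, so they have the same length. Each child visits $\Pi_0^{k_{n-1}}(Q)$ exactly once. The point of this visit determines its core, by induction, and also its index $j$. So $c^+$ and $\tilde c^+$ have the same children at the same positions. The other steps are letters, which can be read from the orbit. Hence $c^+=\tilde c^+$. Backward orbits give $c^-=\tilde c^-$ in the same way.
\end{proof}

\begin{lem}\label{l:reg}
If the $k_n$ are large enough, then $G$ is $C^{2,\omega}$ and $\|G\|_{C^1}\le1$.
\end{lem}

\begin{proof}
By \eqref{e:input}, the linear part of \eqref{e:chart} is $\diag(b_1,b_2)J^{-i}$, with
$$
\Lambda^{-5k/4}\le b_2/b_1\le\Lambda^{-3k/4},\qquad \Lambda^{-(A_n+5)k}\le b_2\le b_1\le1.
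$$
The rotation $J^{-i}$ makes $S_i$ vertical. So we are pushing forward, by $\diag(b_1,b_2)$, a field
$$Z=\big(-L^{-1}\chi'(y/L)\Psi(x),\ \chi(y/L)\psi(x)\big),$$
where $\Psi=O(\Lambda^{2k})$, $\psi=O(\Lambda^k)$ and $\psi',\psi''=O(1)$. The derivative of the new field has entries
$$
\partial_xZ_1,\ \partial_yZ_2=O(\Lambda^{-k}),\qquad \tfrac{b_2}{b_1}\partial_xZ_2=O(\Lambda^{-3k/4}),\qquad \tfrac{b_1}{b_2}\partial_yZ_1=O(\Lambda^{5k/4-2k}).
$$
Its second derivatives are $O(b_2^{-2})$. The supports are disjoint, so for large $k$
$$\|D^2G_n\|\le\Lambda^{-k/2},\qquad \|D^3G_n\|\le\Lambda^{(2A_n+11)k}.$$
By the concavity of $\omega$ and \eqref{e:modulus},
$$
\|D^2G_n(\zeta)-D^2G_n(\zeta')\|\le2\Lambda^{-k/2}\min\Big\{1,\frac{|\zeta-\zeta'|}{r_n}\Big\}\le2^{-n}\omega(|\zeta-\zeta'|).
$$
All $G_n$ are supported in $Q$, and the lemma follows by summing over $n$.
\end{proof}

Let $\tau_*=\tau_*(k)$ be the time that $(x_*(0),0)$ needs to cross the star when $G=0$.

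\begin{lem}\label{l:startime}
If $k_n$ is large, every passage of level $n$ crosses its star in a time within $4\cdot2^{-n}$ of $\tau_*$.
\end{lem}

\begin{proof}
The star sends $(x_*(u),s)$ to $(u',y_*(s'))$. Here $(u,s)\mapsto(u',s')$ is $\Xi_c\gamma^c\Xi_c^{-1}$ on each $Q_c$, and the identity on the rest of $Q$. It has Lipschitz constant $O(\Lambda^{k/4})$, by Lemma \ref{l:gamma}(1) and \eqref{e:input}. By \eqref{e:action}, the differential of the crossing time is $\delta(\Lambda^{-k-2}u'\,ds'-x_*(u)\,ds)$, which has norm at most $2$.

The origin lies in no $Q_c$, because it is a fixed point and cannot spell $c^+$. So the crossing time at $(u,s)=(0,0)$ is $\tau_*$. Now use $Q_c\subset[-2^{-n},2^{-n}]^2$.
\end{proof}

\begin{lem}\label{l:nest}
Two passages of the same orbit are nested or disjoint. A passage strictly inside another one is contained in the passage of one of its children.
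\end{lem}

\begin{proof}
Suppose that two passages overlap and are not nested. Their intersection is a proper initial part of one, so it has positive height. It is also a proper final part of the other, so it has negative height. This is absurd.

By Lemma \ref{l:disj}, a passage of level $n$ is determined by its visit to $\Pi_0^{k_n}(Q)$. Inside a given passage, all visits to boxes occur in its own star or in the passages of its children. The second statement follows by induction on the level.
\end{proof}

\vspace{.5cm}
\noindent{\bf\large Part 2. Equilibrium Measures}

\section{Coding a flow by blocks}\label{s:coding}

Let $\cA$ be a finite alphabet and $\sigma$ the shift on $\Omega=\cA^\Z$. Let $\rho:\cA\to(0,\infty)$. We regard $\rho$ as a function of the zeroth coordinate, and write $\rho(v)$ for its sum over a word $v$. For an invariant measure $\nu$, let $\mathsf S_\nu$ be the special flow over $(\sigma,\nu)$ with roof $\rho$.

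Let $\cK$ be a nonempty weak$^*$ compact set of ergodic measures such that all $\mathsf S_\nu$, $\nu\in\cK$, have the same entropy $h>0$. By Abramov's formula, this means that $h_\nu(\sigma)=h\int\rho\,d\nu$. Both main theorems will follow from the next one.

\begin{thm}\label{t:general}
If $\omega$ is not H\"older, the construction of Part 1 gives a $C^{2,\omega}$ contact form whose Reeb flow has distinct ergodic measures $\mu_\nu$, $\nu\in\cK$, such that:
\begin{enumerate}[$(1)$]
\item $(\mathsf T,\mu_\nu)$ is isomorphic to $\mathsf S_\nu$.
\item For each $\beta$, if $\|F\|_\beta$ is small enough, then every other ergodic measure $\mu$ satisfies
$$h_\mu(T^1)+\int F\,d\mu<h+\sup_{\nu\in\cK}\int F\,d\mu_\nu.$$
\end{enumerate}
\end{thm}

We choose the input in this section, and prove the theorem in the next.

\subsection*{Constants}
Choose $p\ge10$ so large that the Reeb flow of $p\alpha_0$ has topological entropy at most $h/2$, and
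\begin{equation}\label{e:p}
C_0^3\Big(e^{-hp/2}+\sum_{n\ge1}e^{-hpn/2}\Big)<1.
\end{equation}
Next choose an integer $E\ge1$ with $E\min\rho\ge100(m+1)p$, and then $\Lambda\ge(\#\cA+1)^{40E}$. This order is legitimate because $C_0$ does not depend on $\Lambda$. Now $f$ and $\delta$ can be fixed. Put
\begin{gather*}
D_n=10E\cdot2^n,\qquad A_n=D_n\max\rho+40(m+1)p,\qquad B_n=B(2^{-n}),\\
\ell_n=D_nk_n,\qquad \theta_n=20(m+1)pk_n.
\end{gather*}
Any $Ek_n$ consecutive symbols of $\cA$ have total roof at least $5\theta_n$. We always take $k_n\ge\max\{n^2,100B_n,100B_{n+1}\}$.

\subsection*{Typical words}
Enumerate the cylinders as $C_1,C_2,\dots$, and put $\dist(\nu,\nu')=\sum2^{-j}|\nu(C_j)-\nu'(C_j)|$. Let $\emp(v)$ be the invariant measure on the periodic orbit defined by a word $v$.

Fix $D\ge1$. Let $W(k,\kappa)$ be the set of concatenations $v$ of $D$ words of length $k$ whose measures $\emp$ are all within $\kappa$ of one and the same $\nu\in\cK$. We then say that $v$ is \emph{typical for $\nu$}.

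\begin{lem}\label{l:typ}
Let $\eps>0$. If $\kappa$ is small enough, the following hold for all large $k$.
\begin{enumerate}[$(1)$]
\item $\sum_{v\in W(k,\kappa)}e^{-h\rho(v)}\le e^{\eps k}$.
\item There is a clopen set $U\subset\Omega$ with return times at least $(D+E)k$, such that $z_0\cdots z_{Dk-1}\in W(k,\kappa)$ for $z\in U$, and $Dk\,\nu(U)\ge1-2E/D$ for all $\nu\in\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\eps'>0$. By the standard count of words with given block frequencies \cite[\S I.6]{Shi}, each $\nu\in\cK$ has a neighborhood that contains $\emp(v)$ for at most $e^{k(h_\nu(\sigma)+\eps')}$ words $v$ of length $k$, when $k$ is large. We may assume that these words satisfy $\rho(v)\ge k(\int\rho\,d\nu-\eps')$. Cover $\cK$ by $P$ such neighborhoods. For small $\kappa$ they cover the $\kappa$-neighborhood of $\cK$. The sum in (1) is then at most $(Pe^{(1+h)\eps'k})^D$.

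(2) We use Krieger's marker lemma \cite[Lemma 2.2]{Boy}. For $j>N>1$, it gives a clopen set with return times at least $N$, which every $z$ visits at a time in $(-N,N)$ unless $z_{-j}\cdots z_j$ has a period less than $N$. The measures in $\cK$ have no atoms. So, by Dini's theorem, the exceptional set has uniformly small measure on $\cK$ when $j$ is large.

Take $N\gg(D+E)k$. After each marker, lay down consecutive intervals of length $(D+E)k$, stopping before the next marker or once $2N$ steps are covered. This gives a Rokhlin tower of height $(D+E)k$ with clopen base $U'$, whose measure is at least $1-E/2D$ for all $\nu\in\cK$. Let $U$ be the part of $U'$ where $z_0\cdots z_{Dk-1}\in W(k,\kappa)$.

The numbers $\int\dist(\sum_{i<k}\delta_{\sigma^iz}/k,\nu)\,d\nu(z)$ are continuous in $\nu\in\cK$, tend to zero by ergodicity, and become subadditive when multiplied by $k$. Hence they tend to zero uniformly on $\cK$. If $z\in U'\setminus U$, one of its $D$ pieces is at distance at least $\kappa$ from $\nu$. That piece stays at distance more than $\kappa/2$ under all shifts by less than $\kappa k/10$. These shifts of $U'$ are disjoint, so $k\,\nu(U'\setminus U)\to0$ uniformly on $\cK$. This proves (2).
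\end{proof}

\subsection*{Names and their blocks}
At level $n$ we apply the lemma with $D=D_n$, a small $\kappa$ and $k=k_n$. Call the resulting sets $W_n$ and $U_n$. The words of $W_n$, which have length $\ell_n$, are the \emph{names} of level $n$.

\defi{Children of a name} Let $v\in W_n$ with $n\ge2$, and take $z$ in the cylinder $[v]$. The \emph{children} of $v$ are its subwords $v_i\cdots v_{i+\ell_{n-1}-1}$ such that $\sigma^iz\in U_{n-1}$ and
$$
Ek\le i<\ell_n/2-Ek\qquad\text{or}\qquad \ell_n/2+Ek\le i<\ell_n-Ek.
$$
We call $i$ the \emph{offset}. For large $k$ this does not depend on $z$, since $U_{n-1}$ is clopen. The children are disjoint names of level $n-1$, and stay away from both ends of $v$. Names of level one have no children.

\begin{prop}\label{p:code}
We can choose $W_n$, $U_n$, the input of \S\ref{s:blocks}, and bijections $v\mapsto b(v)$ from $W_n$ to the blocks of level $n$, so that the following hold.
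\begin{enumerate}[{\rm(A)}]
\item The return times to $U_n$ are at least $\ell_n+Ek_n$, and $\ell_n\nu(U_n)\ge1-2^{-n}$ for all $\nu\in\cK$.
\item $\dist(\emp(v),\cK)\le1/n$ for $v\in W_n$, and $\sum_{v\in W_n}e^{-h\rho(v)}\le e^{h\theta_n/4}$.
\item The children of $v\in W_n$ cover all but at most $30Ek_n$ of its coordinates. If $n\ge2$, $v$ is typical for $\nu$, and $\#(v')$ counts its children equal to $v'$, then
$$\sum_{v'\in W_{n-1}}\big|\#(v')-\ell_n\,\nu(U_{n-1}\cap[v'])\big|\le5Ek_n/\ell_{n-1}.$$
\item The children of the core of $b(v)$ are the blocks of the children of $v$, in order. A segment that spells $b(v)$ lasts $\rho(v)+2\theta_n$, with error at most $7$. It begins the child at offset $i$ at time
$$t(i):=\theta_n-\theta_{n-1}+\rho(v_0\cdots v_{i-1}),$$
with error at most $7\cdot2^{-n}$.
\item Every passage of the core of $b(v)$ lasts at least $\rho(v)+\theta_n$.
\end{enumerate}
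\end{prop}

\begin{proof}
Suppose that the lower levels are done, and write $k=k_n$. We denote by $o(k)$ a quantity that is below any prescribed multiple of $k$, once $\kappa$ is small and then $k$ is large. Terms that refer to children are absent when $n=1$.

\medskip\noindent{\sc Step 1.} \emph{Properties {\rm(A)--(C)}.}

Lemma \ref{l:typ} gives (A) and (B). Let $v$ be typical for $\nu$, and let $v^-,v^+$ be its two halves. The function $\rho$ and the indicators of the sets $U_{n-1}\cap[v']$ are finitely many locally constant functions. Hence
\begin{equation}\label{e:freq}
\begin{aligned}
\rho(v^\pm)&=\tfrac{\ell_n}2\textstyle\int\rho\,d\nu+o(k),\\
\#^\pm(v')&=\big(\tfrac{\ell_n}2-2Ek\big)\nu(U_{n-1}\cap[v'])+o(k),
\end{aligned}
\end{equation}
where $\#^\pm$ counts the children in $v^\pm$. Since $\nu(U_{n-1})\le1/\ell_{n-1}$, this gives the inequality in (C). With (A), it shows that at most $2^{1-n}\ell_n+5Ek=25Ek$ coordinates are uncovered. For $n=1$, note that $\ell_1=20Ek$.

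\medskip\noindent{\sc Step 2.} \emph{The core of a name.}

Put $t_0=3k\tau(\zero)+\tau(\langle)$ and $t_*=\theta_n+\rho(v^-)$. We have $t_0\le\theta_n/4$ and $\tau_*\le\theta_n/2$. Apply Lemma \ref{l:fill} with $\eps=2^{-n}$ to fill the two time intervals
$$
[\,t_0,\ t_*-\tau_*/2\,]\qquad\text{and}\qquad[\,t_*+\tau_*/2,\ \rho(v)+2\theta_n-t_0\,],
$$
placing the block of the child at offset $i$ at time $t(i)$.

There is room to do so. By (A) and (D) at level $n-1$, consecutive blocks leave a gap of at least $3\theta_{n-1}-7\ge B_n$. For large $k$, the gaps at the four ends exceed $\theta_n$. Call the resulting branches $w^-$ and $w^+$, and let $c(v)=(\langle\,w^-,\,w^+\rangle)$.

Let $\cC_n=\{c(v):v\in W_n\}$, and let $N(c)$ be the number of names with core $c$. Number these names by $j=1,\dots,N(c)$, and put $b(v)=(c,j)$.

\medskip\noindent{\sc Step 3.} \emph{The input satisfies \eqref{e:input}.}

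A core determines the sequence of children of its names. Given this sequence, $v$ is determined by the word obtained from it when each child is replaced by one new symbol. That word has length at most $31Ek$. So $N(c)\le(\#\cA+1)^{32Ek}\le\Lambda^k$.

The bound on $Q_c$ is Lemma \ref{l:fill}(1). Every step lasts more than one unit of time, so $e(c^\pm)\le\rho(v)+2\theta_n\le A_nk$.

To compare $e(c^-)$ and $e(c^+)$, put $\Delta(w)=e(w)-\tau(w)/\tau(\zero)$. By \eqref{e:time}, $\Delta$ is additive up to an error $\frac19$ at each junction, and $|\Delta(d)|\le B_n$ for a word $d$ in $\zero,\one$ with at most $B_n$ ones. There are at most $\ell_n/\ell_{n-1}=2k/k_{n-1}\le k/(50B_n)$ children. Hence
$$
e(w^\pm)=\frac{\tau(w^\pm)}{\tau(\zero)}+\sum_{v'}\#^\pm(v')\,\Delta(b(v'))+\text{error},\qquad|\text{error}|\le\frac k{10}.
$$
The lengths of the two time intervals in Step 2 differ by $\rho(v^+)-\rho(v^-)$. By \eqref{e:freq}, the main terms for $w^-$ and $w^+$ therefore differ by $o(k)$. Thus $|e(c^-)-e(c^+)|\le k/4$. We may now take $k$ large and satisfying \eqref{e:modulus}.

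\medskip\noindent{\sc Step 4.} \emph{Properties {\rm(D)} and {\rm(E)}.}

By \eqref{e:time}, the initial part $\zero^{3k}\langle$ of $b(v)$ lasts $t_0$, with error at most $\Lambda^{-3k}\le2^{-n}$. Each of $w^\pm$ adds an error of at most $2^{-n}$, and the star adds at most $4\cdot2^{-n}$ by Lemma \ref{l:startime}. The final part $\rangle\,\zero^{3k}$ lasts $t_0$, with error at most $2$. This gives (D).

The same estimates for $w^\pm$ and the star apply to any passage of $c(v)$. So it lasts at least $\rho(v)+2\theta_n-2t_0-3\ge\rho(v)+\theta_n$.
\end{proof}

\section{The invariant measures}

Call an orbit in the solid torus \emph{nested} if one of its points lies in infinitely many passages. Nested orbits form an invariant Borel set $\mathcal N$.

\subsection*{Nested orbits}
An \emph{$n$-interval} of $z\in\Omega$ is an interval $[i,i+\ell_n)$ with $\sigma^iz\in U_n$. These intervals are disjoint and carry names. So we may speak of their children, which are $(n-1)$-intervals. By (A) and (C), for $\nu\in\cK$ and $n\ge2$,
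\begin{equation}\label{e:BC}
\nu\{z:\ 0\text{ lies in no child of an $n$-interval}\}\le2^{-n}+\frac{30Ek_n}{\ell_n}=2^{2-n}.
\end{equation}
Let $\Omega^*$ be the set of $z$ for which $0$ lies in a child of an $n$-interval for all large $n$. For such $z$, the $n$-intervals $I_n\ni0$ increase to $\Z$. Hence $\Omega^*$ is shift invariant.

\begin{prop}\label{p:nested}
The flow on $\mathcal N$ is Borel isomorphic to the special flow over $\Omega^*$ with roof $\rho$. The ergodic measures carried by $\Omega^*$ are exactly those in $\cK$.
\end{prop}

\begin{proof}
Let $z\in\Omega^*$. For large $n$ let $b_n$ be the block of the name on $I_n$. It is a specified child of $b_{n+1}$. A segment that spells $b_{n+1}$ spells this child, with parameters given by an affine contraction $Q\to Q$ of ratio at most $1/\Lambda$. So there is exactly one orbit that spells all the $b_n$ in these relative positions. It is nested.

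Conversely, take a nested orbit. By Lemma \ref{l:nest}, the passages containing one of its points form an infinite chain, each being the passage of a child of the next. So each of them extends to a block. The orbit determines these blocks, and therefore their names. By (D), each name is a specified child of the next, and together they define $z\in\Omega^*$ up to a shift. The two constructions are mutually inverse. We have a bijection between shift orbits in $\Omega^*$ and nested orbits.

Let $q_n\in M$ be the point where the orbit of $z$ begins to spell $b_n$. With $i_n=\min I_n$, put $t_n=-\rho(z_{i_n}\cdots z_{-1})-\theta_n$. By (D), $q_n$ is reached from $q_{n+1}$ in a time within $7\cdot2^{-n-1}$ of $t_n-t_{n+1}$. These errors are summable, so
$$\Phi(z,t)=\lim_{n\to\infty}T^{t-t_n}(q_n)$$
exists and lies on the same orbit. The map $\Phi$ is Borel, and satisfies $\Phi(z,t)=T^t\Phi(z,0)$ and $\Phi(z,\rho(z))=\Phi(\sigma z,0)$. Nested orbits are not periodic, since they visit infinitely many boxes. So $\Phi$ is a Borel bijection from the special flow onto $\mathcal N$, hence an isomorphism.

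By \eqref{e:BC} and the Borel--Cantelli lemma, $\nu(\Omega^*)=1$ for $\nu\in\cK$. Conversely, let $\nu'$ be ergodic with $\nu'(\Omega^*)=1$. For almost every $z$, the measures $\emp$ of the names on $I_n$ converge to $\nu'$. By (B), $\nu'\in\cK$.
\end{proof}

Let $\mu_\nu$ be the image of $\mathsf S_\nu$ under $\Phi$. These are all the ergodic measures on $\mathcal N$, and Theorem \ref{t:general}(1) is proved.

\subsection*{Integrals along passages}
The next lemma is needed only for nonzero potentials. Put $\overline F=\sup_{\nu\in\cK}\int F\,d\mu_\nu$.

\begin{lem}\label{l:int}
For each $\beta$ there is $C_\beta$ such that, for all $F\in C^\beta(M)$, the integral of $F-\overline F$ along any passage of level $n$ is at most $C_\beta\|F\|_\beta\,k_n$.
\end{lem}

\begin{proof}
Let the passage have core $c(v)$, with $v$ typical for $\nu$. Since $\int F\,d\mu_\nu\le\overline F$, we may subtract a constant and rescale. It is then enough to show that the integral of $F$ is $O(k_n)$ when $\int F\,d\mu_\nu=0$ and $\|F\|_\beta\le1$. The implicit constants do not depend on $n$, $v$ or $F$. For any name $v$, let $\cI(v)$ be the integral of $F$ along the segment that spells $b(v)$ with parameters $(0,0)$.

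\medskip\noindent{\sc Step 1.} \emph{Along any segment that spells $b(v)$, and any passage of $c(v)$, the integral is $\cI(v)+O(k_n)$.}

The branches $w^\pm$ begin and end with at least $k_n$ letters, because the gaps at their ends exceed $\theta_n$. Discard these letters and everything outside $w^\pm$. This removes a time $O(k_n)$.

In the two segments being compared, each remaining letter or child is spelled with parameters that differ by at most $2\Lambda^{-k_n}$. These pieces are orbit segments of the flow given by $G_1+\dots+G_{n-1}$, which is fixed before $k_n$ is chosen. So we may require of $k_n$ that corresponding pieces, and their durations, be $\Lambda^{-k_n/2}$-close. The resulting error is $O(\ell_n\Lambda^{-\beta k_n/2})$, which is $O(k_n)$ since $k_n\ge n^2$.

\medskip\noindent{\sc Step 2.} \emph{$\cI(v)=O(k_n)$.}

This is clear for $n=1$. For $n\ge2$, put
$$\overline\cI=\sum_{v'\in W_{n-1}}\nu(U_{n-1}\cap[v'])\,\cI(v').$$
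By (C) and (D), $b(v)$ spends a time $O(k_n)$ outside its children. It has $O(k_n/k_{n-1})$ children. By Step 1, each contributes $\cI(v')+O(k_{n-1})$, and $\cI(v')=O(\ell_{n-1})$. So (C) gives $\cI(v)=\ell_n\overline\cI+O(k_n)$.

Now take a $\nu$-generic $z$. Consider those $(n-1)$-intervals that are children of an $n$-interval, which is a child of an $(n+1)$-interval, and so on forever. By \eqref{e:BC} they cover all but a proportion $O(2^{-n})$ of the coordinates. Their blocks are disjoint segments of the orbit of $\Phi(z,0)$. By (D), these fill all but a proportion $O(2^{-n})$ of the time. The ergodic theorem and Step 1 give
$$0=\Big(\int\rho\,d\nu\Big)\int F\,d\mu_\nu=\overline\cI+O(2^{-n}).$$
Since $2^{-n}\ell_n=10Ek_n$, we get $\cI(v)=O(k_n)$.
\end{proof}

\subsection*{All other orbits}

\begin{proof}[Proof of Theorem \ref{t:general}$(2)$]
Take $\|F\|_\beta\le h/10$ so small that $C_\beta\|F\|_\beta k_n\le h\theta_n/4$. This condition does not depend on $n$. Let $\mu$ be ergodic with $\mu(\mathcal N)=0$. If $\mu$ lives outside the solid torus, its entropy is at most $h/2$, and the inequality is clear. So assume that it lives inside.

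By Lemma \ref{l:nest}, almost every $R$-orbit splits uniquely into maximal passages and single steps that lie in no passage. Let $\Sigma\subset\mathbb D$ be the Borel set of starting points of these pieces. Denote by $\widehat R$ the return map to $\Sigma$, by $\widehat\tau$ the return time of the flow, and by $\widehat F$ the integral of $F-\overline F$ up to the return. The flow $(\mathsf T,\mu)$ is a special flow over $\widehat R$ with an invariant probability $\widehat\mu$, and $\int\widehat\tau\,d\widehat\mu<\infty$.

On a single step $g$ is the identity, so $\widehat R=f$. On a passage of $c$, \eqref{e:passage} shows that $\widehat R$ is $\gamma_{N(c)}$ composed on both sides with affine maps. Hence $\Sigma$ has a countable partition $\cP$, with at most $C_0$ atoms for single steps and at most $C_0N(c)$ atoms for each core $c$, such that on every atom $\widehat R$ is a polynomial map of degree at most $C_0$.

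\medskip\noindent{\sc Claim 1.} \emph{$H_{\widehat\mu}(\cP)+\int(\widehat F-h\widehat\tau)\,d\widehat\mu<-2\log C_0$.}

\medskip
By Jensen's inequality the left side is at most $\log\mathcal Z$, where
$$\mathcal Z=\sum_{P\in\cP}\sup_Pe^{\widehat F-h\widehat\tau}.$$
On a single step, $\widehat F-h\widehat\tau\le-hp/2$. A core $c$ of level $n$ has $N(c)$ names. For each such name $v$, property (E) and Lemma \ref{l:int} give $\widehat F-h\widehat\tau\le-h\rho(v)-3h\theta_n/4$ on the passages of $c$. By (B), the cores of level $n$ contribute to $\mathcal Z$ at most
$$C_0\sum_{v\in W_n}e^{-h\rho(v)-3h\theta_n/4}\le C_0e^{-h\theta_n/2}\le C_0e^{-hpn/2}.$$
So $C_0^2\mathcal Z<1$ by \eqref{e:p}. This proves the claim, and shows that $H_{\widehat\mu}(\cP)<\infty$.

\medskip\noindent{\sc Claim 2.} \emph{$h_{\widehat\mu}(\widehat R)\le H_{\widehat\mu}(\cP)+2\log C_0$.}

\medskip
We use the following bound \cite{PR}: $s$ real polynomials in two variables, of degree at most $d$, take $O((sd)^2)$ different sign vectors in $\{-,0,+\}^s$.

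Let $\mathcal G$ be the partition of the plane defined by finitely many horizontal and vertical lines. On an atom of $\bigvee_{i<j}\widehat R^{-i}\cP$, the coordinates of the first $j$ iterates are polynomials of degree at most $C_0^j$. The $\mathcal G$-itinerary is then determined by the signs of $O(j)$ such polynomials. So the atom meets $O(j^2C_0^{2j})$ atoms of $\bigvee_{i<j}\widehat R^{-i}\mathcal G$. It follows that $h_{\widehat\mu}(\widehat R,\cP\vee\mathcal G)\le H_{\widehat\mu}(\cP)+2\log C_0$. Let $\mathcal G$ increase to the partition into points, and the claim follows.

\medskip
The two claims give $h_{\widehat\mu}(\widehat R)+\int(\widehat F-h\widehat\tau)\,d\widehat\mu<0$. Divide by $\int\widehat\tau\,d\widehat\mu$ and use Abramov's formula to get $h_\mu(T^1)+\int F\,d\mu<h+\overline F$.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:many}}

Every closed orientable three dimensional manifold has a smooth contact form, by Martinet's theorem \cite[\S4.1]{Gei}. So Theorem \ref{t:general} applies.

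\begin{proof}[Proof of Theorem \ref{t:main}]
By Rudolph's theorem \cite{Rud}, an ergodic aperiodic flow is isomorphic to a special flow whose roof takes at most two values. The base of such a representation of $\mathsf S$ is ergodic, and has finite entropy by Abramov's formula. So it has a finite generator, by Krieger's theorem \cite{Kri}. Refine the generator to make the roof constant on its atoms. Then $\mathsf S$ is isomorphic to some $\mathsf S_\nu$.

Apply Theorem \ref{t:general} with $\cK=\{\nu\}$. If $\|F\|_\beta$ is small, every ergodic $\mu\ne\mu_\nu$ has a smaller value of $h_\mu(T^1)+\int F\,d\mu$ than $\mu_\nu$. By ergodic decomposition, $\mu_\nu$ is the unique equilibrium measure of $F$. The case $F=0$ gives part (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:many}]
For irrational $a\in(0,1)$, let $\nu_a$ be the product of the $(\frac12,\frac12)$ Bernoulli measure and the Sturmian measure of rotation number $a$. It is ergodic, has entropy $\log2$, and depends continuously and injectively on $a$. Let $\cK$ consist of the $\nu_a$ with $a$ in a Cantor set of irrationals, and let $\rho\equiv1$.

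By Theorem \ref{t:general}, the ergodic measures of maximal entropy are exactly the $\mu_{\nu_a}$. The group of eigenfrequencies of $\mathsf S_{\nu_a}$ is $2\pi(\Z+a\Z)$. It is not cyclic, so this flow is not Bernoulli up to a period. Each such group arises from only countably many $a$, so there is a continuum of isomorphism classes.
\end{proof}

\subsection*{Non-orientable manifolds}
Outside the solid torus we used only that the flow is smooth and nonsingular. On any $M$, embed a solid torus in a ball and extend $\partial_t$ to a smooth vector field with finitely many zeros. Their indices add up to the Euler characteristic of $M$, which is zero. The complement of the solid torus is connected, so the zeros can be cancelled there. Divide the resulting field by $p$, and replace it inside the solid torus by the Reeb field of $\alpha$. The proofs then go through unchanged.

\end{document}
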